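\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\vspace{1ex}}
\newcommand{\ex}{\mathop{\rm ex}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cU}{{\cal U}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sR}{{\sf R}}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}
\newtheorem{df}{\quad Definition}
\newtheorem{prop}{\quad Proposition}

\title{Finite subsets of R.\,Thompson's group $F$:\\ the sharp doubling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

The expansion of a finite subset $A$ of a group is the infimum of $|AY|/|Y|$ over all finite nonempty subsets $Y$. A group is non-amenable exactly when some finite subset has expansion greater than $1$.

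Let $X_m=\{x_0,\ldots,x_m\}$ consist of the first standard generators of Thompson's group $F$. Guba showed that $X_m$ is never doubling: its expansion is less than $2$. The recent theorem of OpenAI that $F$ is non-amenable implies that the expansion exceeds $1$ for $m\ge2$, but it does not identify the constant.

We prove that the expansion of $X_m$ tends to $2$. Thus for every $\ve>0$ there is an $m$ such that $|X_mY|\ge(2-\ve)|Y|$ for all finite $Y\subset F$, and the sets of all forests of a given size are asymptotically optimal. For positive monomials of degree $d$ the sharp constant is $2^d$. In particular, the least degree in which a doubling set of positive monomials exists is two.

\end{abstract}
\vspace{3ex}

The paper is arranged as follows. Section~\ref{prel} collects the background: the description of the positive monoid of $F$ by forests, measures on ultraproducts, and two classical theorems on Hilbert spaces.

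In Section~\ref{hist} we review what is known about the isoperimetry of $F$, recall the upper estimate for the expansion, and state the main result (Theorem~\ref{main}).

The tools are developed in the next two sections. In Section~\ref{rf} we turn a hypothetical family of sets with small expansion into a stationary random forest. We show that the ergodic averages of this forest can be read from its individual trees. In Section~\ref{uet} we deduce that the averages converge at a rate independent of the function being averaged.

Theorem~\ref{main} is proved in Section~\ref{thm1}. In Section~\ref{thm2} we state and prove Theorem~\ref{degd} on monomials of arbitrary degree and on the paradoxical decompositions they provide.

\section{Preliminaries}
\label{prel}

\subsection{Thompson's monoid and binary forests}

Thompson's group $F$ and its positive monoid $M$ are both given by the presentation
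$$
\langle\,x_0,x_1,x_2,\ldots\mid x_jx_i=x_ix_{j+1}\ (i<j)\,\rangle.
$$
The monoid embeds in the group, it has common right multiples, and $F=MM^{-1}$; see~\cite{CFP}. Hence every finite subset of $F$ has a right translate contained in $M$.

A {\em tree} always means a finite rooted binary tree. It is either trivial or has the form $T\wedge T'$, that is, a caret placed over its left {\em child} $T$ and its right child $T'$. Following~\cite{BB05}, we identify $M$ with the set of {\em forests} $(T_0,T_1,\ldots)$ in which almost all trees are trivial. Left multiplication by $x_i$ replaces the two trees $T_i$, $T_{i+1}$ by the single tree $T_i\wedge T_{i+1}$.

Let $Z$ be the set of two-sided sequences $z=(T_i(z))_{i\in\mathbb Z}$ of trees, almost all of them trivial. We embed $M$ in $Z$ by putting trivial trees at the negative positions. Define the {\em shift} $\sigma\colon Z\to Z$ by $T_i(\sigma z)=T_{i+1}(z)$, and the {\em merge} $c\colon Z\to Z$ by
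$$
T_i(cz)=T_i(z)\ \ (i<0),\quad T_0(cz)=T_0(z)\wedge T_1(z),\quad T_i(cz)=T_{i+1}(z)\ \ (i>0).
$$
Then $\sigma^i(x_iy)=c\sigma^iy$ for all $y\in M$, $i\ge0$.

\subsection{Measures on ultraproducts}
\label{ultra}

Fix a non-principal ultrafilter $\cU$ on $\mathbb N$, and write $A^*$ for the ultrapower of a set $A$. Ultraproducts of sequences of subsets or functions are called {\em internal}. Let $\mu_1,\mu_2,\ldots$ be finitely supported probability measures on $A$. They give each internal set $E\subseteq A^*$ an {\em internal measure} in $[0,1]^*$. Its standard part extends to a complete, countably additive probability measure $\mu$ on $A^*$, the {\em Loeb measure}. We need two standard facts; see~\cite{Loeb,ES}.

\begin{itemize}
\item
Every measurable set differs from an internal set by a null set. Every bounded measurable function agrees almost everywhere (a.e.) with the standard part of a bounded internal function. Its integral is the $\cU$-limit of the corresponding integrals with respect to $\mu_i$.

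\item
({\em Saturation.}) A countable family of internal sets with the finite intersection property has nonempty intersection.
\end{itemize}

Saturation also applies to internal families of internal sets and functions, for instance to families defined by inequalities on internal measures. In integrals and in statements holding a.e., we identify a bounded internal real function with its standard part.

\subsection{Hilbert spaces}

All Hilbert spaces are real. The first result is due to Benyamini and Sternfeld~\cite{BS83}.

\begin{prop}
\label{bs}
There is a Lipschitz retraction of the closed unit ball of $\ell^2$ onto the unit sphere.
\end{prop}

The second is the little Grothendieck theorem; see~\cite[Section 5]{Pis}.

\begin{prop}
\label{gro}
Let $I$ be a finite set and let $U$ be a linear operator from $\ell^\infty(I)$ to a Hilbert space. Then for any $v_1,v_2,\ldots\in\ell^\infty(I)$,
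$$
\sum_j\|Uv_j\|^2\le\frac\pi2\,\|U\|^2\,\max_{t\in I}\sum_jv_j(t)^2.
$$
\end{prop}

\section{Amenability and the expansion of finite sets}
\label{hist}

For a finite nonempty set $A\subset F$, put
$$
\ex(A)=\inf\frac{|AY|}{|Y|},
$$
where $Y$ runs over the finite nonempty subsets of $F$ or, equivalently, of $M$. The set $A$ is {\em doubling} if $\ex(A)\ge2$. By F\o lner's criterion, $F$ is non-amenable if and only if $\ex(A)>1$ for some $A$.

While the amenability problem was open, the known isoperimetric estimates came from constructions of finite sets with small boundary. Belk and Brown~\cite{BB05} found subgraphs of the Cayley graph in generators $x_0$, $x_1$ with average degree approaching $3.5$. Guba~\cite{GuD} showed that these are not optimal by reaching $3.5004$, and Prellberg~\cite{Pre} reached $3.5007$. It is also proved in~\cite{GuD} that $\{x_0,x_1,x_2\}^{\pm1}$ is not doubling.

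The sets $X_m=\{x_0,\ldots,x_m\}$ have a special place here. Donnelly proved that non-amenability of $F$ is equivalent to $\ex(X_2)>1$; see~\cite[Section 2]{GuO} for the statement and references. Guba showed that $\ex(X_2)<\frac43$ in~\cite{GuS}, and that no $X_m$ is doubling in~\cite[Theorem 3]{GuO}. We recall the latter argument.

Let ${\cal S}_{k,n}$ be the set of forests whose first $k$ trees have $n$ leaves in total, the other trees being trivial. Its cardinality is $\frac{k(2n-k-1)!}{n!\,(n-k)!}$. Therefore
\be{cat}
X_m{\cal S}_{m+2,n}\subseteq{\cal S}_{m+1,n},\qquad
\lim_{n\to\infty}\frac{|{\cal S}_{m+1,n}|}{|{\cal S}_{m+2,n}|}=\frac{2(m+1)}{m+2}.
\ee
So $\ex(X_m)<2$ for all $m$. For $m=2$ this construction gives only $\frac32$, so it is not optimal in that case.

In 2026 OpenAI proved that $F$ is non-amenable~\cite{OAI}; expositions are given in~\cite{KL,Jus}. It follows that the non-decreasing sequence $\ex(X_m)$ has a limit in $(1,2]$. Our main result determines this limit.

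\begin{thm}
\label{main}
For every $\ve>0$ there exists $m$ such that
$$
|x_0Y\cup x_1Y\cup\cdots\cup x_mY|\ge(2-\ve)|Y|
$$
for all finite subsets $Y$ of Thompson's group $F$. Thus $\lim\limits_{m\to\infty}\ex(X_m)=2$.
\end{thm}

Here is an informal reason for the value $2$. Suppose that $|X_mY|\le C|Y|$, where $m$ is very large. Then a typical tree of a typical forest is, with probability at least $1/C$, a caret over a typical pair of adjacent trees. If adjacent trees were independent, this would describe a branching process. For $C<2$ the process is supercritical, whereas our trees are finite.

For an arbitrary set $Y$ there is no such independence. The heights may increase along the forest, the statistics of the trees may drift on many scales, and the same caret may be typical in one context and exceptional in another. Sections~\ref{rf} and~\ref{uet} deal with these difficulties.

The last step of the proof uses the main idea of~\cite{OAI}: trees are labelled recursively by vectors in a Hilbert space, by means of Proposition~\ref{bs}. Recursively defined sets of trees had been used earlier by Moore~\cite{Moo} to exclude idempotent means. In~\cite{OAI} the required law of large numbers comes from invariance under $F$. Our sets are far from invariant, and the main task is to derive such a law from the inequality $C<2$ alone. We do not assume that $F$ is non-amenable.

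\section{Random forests}
\label{rf}

From here to the end of Section~\ref{thm1} we suppose that Theorem~\ref{main} is false. Fix $C$ with $1<C<2$ such that $\ex(X_m)<C$ for all $m$.

\subsection{From finite sets to a measure}

We write $\nu(\varphi)$ for $\int\varphi\,d\nu$.

\begin{lm}
\label{meas}
For every $\eta>0$ there is a finitely supported probability measure $\nu$ on $Z$ such that, for all $\varphi\colon Z\to[0,1]$,
$$
|\nu(\varphi\circ\sigma)-\nu(\varphi)|\le\eta,\qquad\nu(\varphi\circ c)\le C\nu(\varphi)+\eta.
$$
\end{lm}

\prf Take $n\ge3/\eta$, $m\ge4n(n+1)$, and a finite nonempty $Y\subset M$ with $|X_mY|\le C|Y|$.

First let $\varphi\colon Z\to[0,1]$ depend only on $T_{-n},\ldots,T_n$, and put $W(y)=\sum_{j=0}^m\varphi(\sigma^jy)$. The $j$th term of $W(x_iy)$ equals $\varphi(\sigma^jy)$ for $j<i-n$, and it equals $\varphi(\sigma^{j+1}y)$ for $j>i+n$. Hence $W(x_iy)\le W(y)+2n+2$. Since $i$ and $x_iy$ determine $y$,
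$$
\sum_{y\in Y}\frac{\sum_{i=0}^m\varphi(c\sigma^iy)}{W(y)+2n+2}\le
\sum_{\substack{z\in X_mY\\ W(z)>0}}\frac{\sum_{i=0}^m\varphi(\sigma^iz)}{W(z)}\le C|Y|.
$$
So some $y\in Y$ satisfies
$$
\frac1{m+1}\sum_{i=0}^m\bigl(\varphi(c\sigma^iy)-C\varphi(\sigma^iy)\bigr)\le\frac{C(2n+2)}{m+1}\le\frac1n.
$$
The left side is linear in $\varphi$ and involves only finitely many of its values. By the minimax theorem, there is a single probability distribution on $Y$ for which this inequality holds on average for all such $\varphi$. Let $\nu_0$ be the law of $\sigma^iy$, where $y$ has this distribution and $i$ is independent and uniform in $\{0,\ldots,m\}$. Then $\nu_0(\varphi\circ c)\le C\nu_0(\varphi)+1/n$ for the functions considered. Also $|\nu_0(\varphi\circ\sigma)-\nu_0(\varphi)|\le1/n$ for every $\varphi\colon Z\to[0,1]$.

Let $\tau_{a,b}\colon Z\to Z$ replace all trees at positions outside $[-a,b]$ by trivial ones. Let $\nu$ be the average of the images of $\nu_0$ under $\tau_{a,b}$ over $1\le a,b\le n$. For arbitrary $\varphi$, the function $\varphi\circ\tau_{a,b}$ depends only on $T_{-n},\ldots,T_n$. Moreover,
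$$
\sigma\tau_{a,b}=\tau_{a+1,b-1}\sigma,\qquad c\tau_{a,b}=\tau_{a,b-1}c.
$$
Shifting one of the indices $a$, $b$ by one changes the average by at most $1/n$. So both required inequalities hold with error at most $3/n$.
\eop

Let $\mu_i$ be the measure given by Lemma~\ref{meas} for $\eta=1/i$, and let $\mu$ be the resulting Loeb measure on $\Omega=Z^*$. Then $\sigma$ is a measure preserving bijection of $\Omega$, and
\be{basic}
\mu(c^{-1}E)\le C\mu(E)
\ee
for all measurable $E$. In particular, preimages of null sets under $c$ are null; we use this without further mention. The norm $\|\cdot\|$ of a real function on $\Omega$ is its $L^2$-norm.

For a bounded measurable function $u$, put
$$
\av un=\frac1n\sum_{i=0}^{n-1}u\circ\sigma^i,\qquad\bar u=\lim_{n\to\infty}\av un.
$$
By the ergodic theorem, the limit exists a.e.\ and in $L^2$. Let $\cI$ be the $\sigma$-algebra of sets that are invariant, up to null sets, under taking preimages by both $\sigma$ and $c$.

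\subsection{Tagged trees}

The next construction attaches to each tree all the invariant information about its context that we shall need.

A {\em tag} is an internal function $\lambda\colon\Omega\to\mathbb N^*$ with $\lambda\circ\sigma=\lambda=\lambda\circ c$ a.e. Let $\cB_\lambda$ be the $\sigma$-algebra generated by the null sets and the sets $\{z\mid(T_0(z),\lambda(z))\in E\}$, where $E$ is internal.

Any countable family of tags $\lambda_j$ factors internally through one tag. Indeed, consider the following conditions on an internal function $\lambda$, for $j=1,2,\ldots$: the function $\lambda_j$ factors through $\lambda$, and the set where $\lambda\circ\sigma\ne\lambda$ or $\lambda\circ c\ne\lambda$ has internal measure less than $1/j$. Finitely many of them are satisfied by coding a finite tuple of tags as one number. By saturation, all of them can be satisfied.

Consequently the union $\cB$ of all the $\cB_\lambda$ is a $\sigma$-algebra. It contains $\cI$, because the indicator of an internal set belonging to $\cI$ is a tag.

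Put $c_\sR=c$ and $c_\sL=c\sigma^{-1}$. These maps merge $T_0$ with its right and left neighbour, respectively. For a word $\omega=\omega_1\ldots\omega_j$ in the letters $\sL$, $\sR$, put $c_\omega=c_{\omega_j}\cdots c_{\omega_1}$. By~(\ref{basic}), the image of $\mu$ under $c_\omega$ has a density bounded by $C^j$. Let $\rho_\omega$ be the conditional expectation of this density with respect to $\cB$. Thus
\be{key}
\int\rho_\omega\Phi\,d\mu=\int\Phi\circ c_\omega\,d\mu\qquad\mbox{for all bounded $\cB$-measurable $\Phi$.}
\ee
There are countably many words, so we can fix one tag $\kappa$ such that all the $\rho_\omega$ are $\cB_\kappa$-measurable.

A {\em tagged tree} is a pair consisting of an element of the ultrapower of the set of trees and an element of $\mathbb N^*$. Its children carry the same second coordinate. Put $t(z)=(T_0(z),\kappa(z))$. A {\em tree function} is a bounded internal real function $v$ on tagged trees; we abbreviate $v(t(z))$ to $v(z)$. Apply Section~\ref{ultra} to the image of $\mu$ under $t$. It shows that every bounded $\cB_\kappa$-measurable function is represented by a tree function, and every set in $\cB_\kappa$ by an internal set of tagged trees.

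Call a bounded function on $\Omega$ {\em local} if it is an internal function of $t(z),\ldots,t(\sigma^nz)$ for some $n\in\mathbb N$. We have $t(\sigma^icz)=t(\sigma^{i+1}z)$ a.e.\ for $i\ge1$. Hence $\bar u$ is $\cI$-measurable whenever $u$ is local.

We define by induction when a tagged tree has {\em shape} $\omega$, and what its {\em pieces} are. Every tree has the empty shape and is its own only piece. A nontrivial tree has shape $\omega\sR$ if its left child has shape $\omega$. Its pieces are then the pieces of the left child, together with the right child. In this last step we call the left child {\em old} and the right child {\em new}. For shape $\omega\sL$, interchange left and right.

Suppose that $\omega$ has $l$ letters $\sL$ and $r$ letters $\sR$. Then for almost all $z$ the tree $t(c_\omega z)$ has shape $\omega$, and its pieces are $t(\sigma^iz)$, $-l\le i\le r$. Let $P_\omega v(t)$ be the average of $v$ over the pieces of $t$ if $t$ has shape $\omega$, and $0$ otherwise. Then $(P_\omega v)\circ c_\omega=\av v{|\omega|+1}\circ\sigma^{-l}$ a.e. Since $\bar v$ is $\cI$-measurable, (\ref{key}) gives
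\be{pieces}
\int\rho_\omega\,(P_\omega v-\bar v)^2\,d\mu=\|\av v{|\omega|+1}-\bar v\|^2.
\ee

Put $\rho=\rho_\sR=\rho_\sL$. By~(\ref{key}), $\rho$ vanishes a.e.\ on the set where $t(z)$ is trivial. Fix an internal set $G$ of nontrivial tagged trees representing $\{\rho>0\}$. Again by~(\ref{key}), $t(cz)\in G$ a.e. We say that $t'$ is a {\em genuine descendant} of $t$ of depth $d\ge0$ if there is a chain $t=t_0,\ldots,t_d=t'$ in which, for each $i<d$, the tree $t_i$ belongs to $G$ and $t_{i+1}$ is its child. Depths are always ordinary integers.

\begin{df}
A {\em reading} of a measurable function $u\colon\Omega\to[-1,1]$ is an internal partial function $w$ from tagged trees to $[-1,1]^*$ such that $w(t(z))$ has standard part $u(z)$ for almost all $z$ with $t(z)\in\dom w$.
\end{df}

\begin{lm}
\label{inh}
Let $w$ be a reading of an $\cI$-measurable function $u$. Then for almost all $z$, the value of $w$ at every genuine descendant of $t(z)$ lying in $\dom w$ has standard part $u(z)$.
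\end{lm}

\prf Let $\Phi_d$ be the indicator of the set of $z$ for which some genuine descendant of depth $d$ violates the conclusion. It is $\cB$-measurable, and $\Phi_0=0$ a.e. For almost all $z$, the children of $t(cz)$ are $t(z)$ and $t(\sigma z)$, and $u(cz)=u(z)=u(\sigma z)$. Hence
$$
\Phi_{d+1}\circ c\le\Phi_d+\Phi_d\circ\sigma\quad\mbox{a.e.}
$$
If $\Phi_d=0$ a.e., then~(\ref{key}) gives $\rho\Phi_{d+1}=0$ a.e. But $\Phi_{d+1}(z)=0$ unless $t(z)\in G$. So $\Phi_{d+1}=0$ a.e.
\eop

\subsection{Old and new trees}

Let $\mathbb E_N$ denote the expectation over a random word $\omega$ whose length is uniform in $\{0,\ldots,N-1\}$ and whose letters are independent and uniform. Put $\theta_N=\mathbb E_N\,\rho_\omega$.

The next lemma says that no test reliably distinguishes a tree grown by many merges from a typical tree. The proof is a counting argument of the kind used for the inequalities of Kraft and Fano. Each merge can be made in two ways but costs a factor of only $C$, so the sequence of choices cannot be recovered from the result.

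\begin{lm}
\label{fano}
There is $\alpha\in(0,1)$, depending only on $C$, such that for all $\Omega'\in\cI$, all $N\ge1$ and all internal sets $J$ of tagged trees,
\be{test}
\mathbb E_N\,\mu\{z\in\Omega'\mid t(c_\omega z)\notin J\}+\mu\{z\in\Omega'\mid t(z)\in J\}\ge\alpha\mu(\Omega').
\ee
In particular,
\be{overlap}
\int_{\Omega'}\min(\theta_N,1)\,d\mu\ge\alpha\mu(\Omega').
\ee
\end{lm}

\prf We may assume that $\mu(\Omega')>0$. The normalized restriction $\mu'$ of $\mu$ to $\Omega'$ is $\sigma$-invariant and satisfies~(\ref{basic}). Choose $s\in(0,1)$ with $q=C(1+s)/2<1$, and put $\alpha=\log q/\log s$. Since $s<q$, we have $0<\alpha<1$.

A tree $t$ of shape $\omega$ is assembled in $|\omega|$ steps, each joining an old tree and a new one. Call a step {\em good} if the old tree is in $J$ and the new one is not. Let $n(t,\omega)$ be the number of steps that are not good. For a fixed $t$, the last step is good for at most one of the two possible last letters. By induction on $N$,
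$$
\sum_\omega s^{n(t,\omega)}\le(1+s)^N,
$$
where the sum is over the shapes of $t$ of length $N$. Applying~(\ref{basic}) $N$ times, we obtain
$$
2^{-N}\sum_{|\omega|=N}\int s^{n(t(c_\omega z),\omega)}\,d\mu'\le2^{-N}C^N(1+s)^N=s^{\alpha N}.
$$
By Jensen's inequality, the mean of $n(t(c_\omega z),\omega)$ is at least $\alpha N$.

At step $j+1$ the old tree is $t(c_{\omega_1\ldots\omega_j}z)$. The new tree is $t(\sigma^iz)$ for an $i$ determined by $\omega$, so it has the same law as $t(z)$. Summing the probabilities of the two possible failures over the $N$ steps gives~(\ref{test}).

For~(\ref{overlap}), let $J$ represent $\{\theta_N>1\}$. By~(\ref{key}), the first term of~(\ref{test}) is the integral of $\theta_N$ over $\Omega'\cap\{\theta_N\le1\}$. The second term is the measure of the rest of $\Omega'$.
\eop

Now we show that an ergodic average can be read without error from single trees, and that such trees occur frequently.

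\begin{lm}
\label{read}
Let $v$ be a tree function with $|v|\le1$. Then $\bar v$ has a reading $w$ such that, for every $b\ge0$,
$$
\mu\{z\mid t(\sigma^iz)\notin\dom w\ \mbox{ for all }\ 0\le i<b\}\le(C-1)^b.
$$
\end{lm}

\prf Let $\hat v$ and $\chi$ be the conditional expectation and the conditional variance of $\bar v$ with respect to $\cB_\kappa$. Put $S=\{\chi=0\}$. Choose $w$ whose domain represents $S$ and whose values represent $\hat v$. This is a reading of $\bar v$. It is maximal: for any reading $w'$ of $\bar v$, we have $\chi(z)=0$ for almost all $z$ with $t(z)\in\dom w'$.

Let $\Gamma_b=\{z\mid\sigma z,\ldots,\sigma^bz\notin S\}$ and $g_b=\mu(\Gamma_b)$. We have to prove that $g_b\le(C-1)^b$.

First we check that $g_b\to0$. Let $\Omega'\in\cI$ be the set where the ergodic average of the indicator of $S$ vanishes. Then $\chi>0$ a.e.\ on $\Omega'$. The functions $\rho_\omega$ and $P_\omega v$ are $\cB_\kappa$-measurable, and conditional expectation minimizes the conditional mean square error. So~(\ref{pieces}) yields
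$$
\int\theta_N\chi\,d\mu\le\mathbb E_N\int\rho_\omega(P_\omega v-\bar v)^2\,d\mu=\frac1N\sum_{n=1}^N\|\av vn-\bar v\|^2\longrightarrow0.
$$
Thus $\theta_N\to0$ in measure on $\Omega'$. By~(\ref{overlap}), $\Omega'$ is null. Almost every forward orbit therefore meets $S$, and $g_b\to0$.

Next, consider the trees $t\in G$ having a child in $\dom w$. Let $w'(t)$ be the value of $w$ at the leftmost such child. By Lemma~\ref{inh}, $w'$ is a reading of $\bar v$. Since $w$ is maximal and $t(cz)\in G$ a.e., the following holds for almost all $z$: if $z\in S$ or $\sigma z\in S$, then $cz\in S$.

Hence, up to a null set, $c$ maps $(S\cup\sigma^{-1}S)\cap\sigma^{-1}\Gamma_b$ into $S\cap\Gamma_b$. These sets have measures $g_b-g_{b+2}$ and $g_b-g_{b+1}$, respectively. By~(\ref{basic}),
$$
g_{b+1}-g_{b+2}\le(C-1)(g_b-g_{b+1}).
$$
Summing from $b$ to infinity gives $g_{b+1}\le(C-1)g_b$. Since $g_0=1$, the lemma follows.
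\eop

\section{A uniform ergodic theorem}
\label{uet}

This section establishes the law of large numbers that we need.

\begin{prop}
\label{unif}
We have $\sup_v\|\av vn-\bar v\|\to0$ as $n\to\infty$, where the supremum is over all tree functions with $|v|\le1$.
\end{prop}

If this fails, we shall find many bits that vary slowly along the forest and can be read from single trees. Together they take different values at distant places. A tree grown by many merges then has genuine descendants of small depth that disagree, while a typical tree does not. This contradicts Lemma~\ref{fano}.

\begin{df}
A {\em $\delta$-bit} is a pair $(H,h)$, where $H\colon\Omega\to\{0,1\}$ is local, $h$ is an internal partial function from tagged trees to $\{0,1\}$, and the following conditions hold.
\begin{itemize}
\item[{\rm(B1)}] $\mu\{H\circ\sigma\ne H\}\le\delta$ and $\mu\{H\circ c\ne H\}\le\delta$.
\item[{\rm(B2)}] $\mu\{z\mid t(z)\in\dom h,\ h(t(z))\ne H(z)\}\le\delta$.
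\item[{\rm(B3)}] For every $b\le1/\delta$, the set of $z$ such that $t(\sigma^iz)\notin\dom h$ for all $0\le i<b$ has measure at most $(C-1)^b+\delta$.
\end{itemize}
\end{df}

\begin{lm}
\label{bits}
If Proposition~\ref{unif} is false, then there is $\beta>0$ such that for every $\delta>0$ some $\delta$-bit satisfies $\int\bar H(1-\bar H)\,d\mu\ge\beta$.
\end{lm}

\prf There is $\gamma>0$ such that, for arbitrarily large $N$, some tree function $v$ with $|v|\le1$ has $\|\av vN-\bar v\|>2\gamma$. Put $\beta=\gamma^2/8$. Given $\delta$, choose $0<\xi<\min(\delta/2,\,\delta\gamma^2/16)$.

Say that $n$ {\em suits} $v$ if there is an internal partial function $w$ with the following two properties. The set
$$
\{z\mid t(z)\in\dom w,\ |w(t(z))-\av vn(z)|>\xi\}
$$
has internal measure less than $\xi$; and $\dom w$ satisfies the inequalities of (B3) for the internal measure. For fixed $n$ this is an internal condition on $v$. By Lemma~\ref{read} and the ergodic theorem, every $v$ with $|v|\le1$ is suited by all sufficiently large $n\in\mathbb N$. By saturation, there is $n_1$ such that every such $v$ is suited by some $n$ with $1/\xi\le n\le n_1$.

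Take $N\ge2n_1/\gamma$ and $v$ with $\|\av vN-\bar v\|>2\gamma$. Choose $n$ and $w$ as above, and put $u=\av vn$. Then $\bar u=\bar v$ and $|\av uN-\av vN|\le2n/N\le\gamma$. So
$$
\|u-\bar u\|\ge\|\av uN-\bar u\|\ge\gamma.
$$
Also, $|u\circ\sigma-u|$ and $|u\circ c-u|$ are at most $4/n\le4\xi$ a.e.

For $s\in[-1,1]$, let $H_s$ be the indicator of $\{u>s\}$, and let $h_s$ be the indicator of $\{w>s\}$, defined on $\dom w$. The pair $(H_s,h_s)$ is a $\delta$-bit whenever $\mu\{|u-s|\le4\xi\}\le\delta/2$. The integral of this measure over $s$ is at most $8\xi$. So the values of $s$ that do not give a $\delta$-bit lie in a set of length at most $16\xi/\delta<\gamma^2$.

For any bounded $g$, the Ces\`aro limit of $\|g-g\circ\sigma^j\|^2$ equals $2\|g-\bar g\|^2$. Moreover,
$$
\int_{-1}^1\|H_s-H_s\circ\sigma^j\|^2\,ds=\int|u-u\circ\sigma^j|\,d\mu\ge\frac12\|u-u\circ\sigma^j\|^2.
$$
Hence $\int_{-1}^1\|H_s-\bar H_s\|^2\,ds\ge\gamma^2/2$. The integrand equals $\int\bar H_s(1-\bar H_s)\,d\mu$, which is at most $1/4$. It is therefore at least $\gamma^2/8$ on a set of length at least $\gamma^2$. Some $s$ in this set gives a $\delta$-bit.
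\eop

\begin{lm}
\label{desc}
For all $D\in\mathbb N$ and $\ve>0$ there is $\delta>0$ with the following property. For every $\delta$-bit $(H,h)$, the set of $z$ such that $t(z)$ has a genuine descendant $t'\in\dom h$ of depth at most $D$ with $h(t')\ne H(z)$ has measure at most $\ve$.
\end{lm}

\prf Otherwise saturation gives a pair of internal functions $(H,h)$ that satisfies (B1) and (B2) for all $\delta>0$, and for which this set has measure at least $\ve$. (We do not require this $H$ to be local.) Then $H$ is $\cI$-measurable and $h$ is a reading of $H$. This contradicts Lemma~\ref{inh}.
\eop

{\bf Proof of Proposition~\ref{unif}.} Suppose that it is false, and take $\beta$ from Lemma~\ref{bits}. Put $\ve=\alpha\beta/12$. Choose the following parameters in order:
\begin{itemize}
\item $k$ with $e^{-k\beta}\le\alpha/2$;
\item $b$ with $k(C-1)^b\le\ve$;
\item $D$ such that a uniform random word of length $D$ contains each of its two letters at least $b$ times with probability at least $1-\ve$;
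\item $\delta\le\ve/(kb)$ for which Lemma~\ref{desc} holds with $D$ and $\ve/k$.
\end{itemize}

{\em Step 1: almost independent bits.} Let $g$ be a local indicator function and let $(H,h)$ be a $\delta'$-bit. By (B1), $\|\av{gH}n-\av gnH\|_1\le n\delta'$ for every $n$. Taking ergodic averages gives
\be{indep}
\|\overline{gH}-\bar g\bar H\|_1\le n\delta'+\|\av gn-\bar g\|_1.
\ee
For fixed $g$, the right side can be made arbitrarily small by choosing first $n$ and then $\delta'$.

Using Lemma~\ref{bits}, we choose $\delta$-bits $(H_1,h_1),\ldots,(H_k,h_k)$ one after another, with $\int\bar H_i(1-\bar H_i)\,d\mu\ge\beta$. For $a\in\{0,1\}^i$, let $g_a$ be the indicator of $\{(H_1,\ldots,H_i)=a\}$. Put
$$
Q_0=1,\qquad Q_i=\sum_{a\in\{0,1\}^i}\bar g_a^{\,2}.
$$
At stage $i$ we take a $\delta'$-bit with $\delta'\le\delta$ so small that, by~(\ref{indep}),
$$
\bigl\|Q_i-Q_{i-1}\bigl(1-2\bar H_i(1-\bar H_i)\bigr)\bigr\|_1\le\ve/k.
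$$
Then $Q_k$ is within $\ve$, in the $L^1$-norm, of $\prod_i\bigl(1-2\bar H_i(1-\bar H_i)\bigr)$.

The function $\sum_i\bar H_i(1-\bar H_i)$ is bounded by $k/4$ and has integral at least $k\beta$. So the set $\Omega'\in\cI$ where it is at least $k\beta/2$ has measure at least $2\beta$. On $\Omega'$ the above product is at most $e^{-k\beta}$. Write $K=(H_1,\ldots,H_k)$. By the ergodic theorem,
\be{coll}
\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\mu\bigl(\Omega'\cap\{K=K\circ\sigma^j\}\bigr)=\int_{\Omega'}Q_k\,d\mu\le\frac\alpha2\,\mu(\Omega')+\ve.
\ee

{\em Step 2: a test for old trees.} Let $J$ be the internal set of tagged trees having two genuine descendants of depth at most $D$ at which some $h_i$ is defined and takes different values. By Lemma~\ref{desc},
\be{typ}
\mu\{z\mid t(z)\in J\}\le\ve.
\ee

Let $\omega$ be a word of length $j\ge D$ with $l$ letters $\sL$ and $r$ letters $\sR$. Suppose that its last $D$ letters include each letter at least $b$ times. Consider the two blocks of positions
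$$
\{-l,\ldots,-l+b-1\},\qquad\{r-b+1,\ldots,r\}.
$$
The trees $t(\sigma^nz)$ at these positions are attached during the last $D$ merges. Almost surely, every merge produces a tree in $G$. So these trees are genuine descendants of $t(c_\omega z)$ of depth at most $D$.

By (B1)--(B3), outside a set of measure at most
$$
2k\bigl((C-1)^b+\delta+2b\delta\bigr)\le8\ve,
$$
the following holds for both blocks and for all $i\le k$. The value $H_i(\sigma^nz)$ is constant along the block, and $h_i$ takes this value at some tree of the block. For such $z$, the inequality $K(\sigma^{-l}z)\ne K(\sigma^rz)$ implies $t(c_\omega z)\in J$. Since $l+r=j$ and $\Omega'$ is invariant,
$$
\mu\{z\in\Omega'\mid t(c_\omega z)\notin J\}\le\mu\bigl(\Omega'\cap\{K=K\circ\sigma^j\}\bigr)+8\ve.
$$

For each $j\ge D$, the words of length $j$ that we excluded have probability at most $\ve$. Insert these estimates into~(\ref{test}) and let $N\to\infty$. Together with~(\ref{coll}) and~(\ref{typ}), this gives
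$$
\alpha\mu(\Omega')\le\frac\alpha2\,\mu(\Omega')+11\ve.
$$
Hence $\alpha\beta\le11\ve$, contrary to the choice of $\ve$.
\eop

\section{Proof of Theorem 1}
\label{thm1}

By Lemma~\ref{fano} and Proposition~\ref{unif}, a fixed positive proportion of trees can estimate the ergodic average of any tree function from its values at their proper subtrees. We now construct a function for which this is impossible, adapting the recursion of~\cite{OAI}.

Extend the retraction of Proposition~\ref{bs} by $u\mapsto u/\|u\|$ outside the unit ball. This gives a Lipschitz map $\Pi$ of $\ell^2$ onto its unit sphere. Put $f(u)=-\Pi(4u/\alpha)$, and let $\Lambda$ be the Lipschitz constant of $f$. We have $\|f(u)\|=1$ for all $u$, and $f(u)=-u/\|u\|$ for $\|u\|\ge\alpha/4$. Considering the two ranges of $\|u\|$ separately, we get
\be{disp}
\|u-sf(u)\|\ge s-\alpha/4\qquad(u\in\ell^2,\ s\ge0).
\ee

Choose $\ve>0$ with $\Lambda\sqrt{8\ve}<\alpha/4$. By Proposition~\ref{unif}, there is $N\ge4/\alpha$ such that every tree function with $|v|\le1$ satisfies
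$$
\|\av vN-\bar v\|^2\le\ve,\qquad\frac1N\sum_{n=1}^N\|\av vn-\bar v\|^2\le\ve.
$$
Below, $\omega$ runs over the nonempty words of length less than $N$. Put
$$
q_\omega=\frac{2^{-|\omega|}\rho_\omega}{N\max(\theta_N,1)},\qquad p=\sum_\omega q_\omega.
$$
The empty word contributes $1/N$ to $\theta_N$, so~(\ref{overlap}) gives $\int p\,d\mu\ge3\alpha/4$. By~(\ref{key}), $\rho_\omega$ vanishes a.e.\ on the set where $t(z)$ does not have shape $\omega$. We may therefore represent the $q_\omega$ by nonnegative tree functions such that $p\le1$ everywhere and $q_\omega(t)=0$ unless $t$ has shape $\omega$.

Consider the quadratic form
$$
\Delta(v)=\frac1N\sum_{j=0}^{N-1}\sum_\omega\int q_\omega(\sigma^jz)\,\bigl|P_\omega v(\sigma^jz)-\av vN(z)\bigr|^2\,d\mu(z).
$$
For $|v|\le1$, the invariance of $\bar v$ and~(\ref{pieces}) imply
$$
\Delta(v)\le2\,\mathbb E_N\int\rho_\omega(P_\omega v-\bar v)^2\,d\mu+2\|\av vN-\bar v\|^2\le4\ve.
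$$

Now we return to the finitely supported measures $\mu_i$. Fix sequences representing $\kappa$ and the $q_\omega$. At index $i$, a tagged tree is an ordinary finite tree together with a natural number, and the same formula defines a form $\Delta_i$.

For $\cU$-almost all $i$, we have $\Delta_i(v)\le5\ve$ for {\em every} function $v$ from these tagged trees to $[-1,1]$. Otherwise a sequence of counterexamples would define a tree function with $\Delta(v)\ge5\ve$. Fix such an index $i$ for which also $\int\av pN\,d\mu_i\ge\alpha/2$ and the $q_\omega$ have the pointwise properties listed above.

The form $\Delta_i$ involves only finitely many tagged trees. It can be written as $\|Uv\|^2$, where $U$ is a linear operator into a Hilbert space and $\|U\|^2\le5\ve$ with respect to the supremum norm. Extend $\Delta_i$ to $\ell^2$-valued functions by replacing absolute values with norms. Applying Proposition~\ref{gro} to the coordinate functions, we obtain
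\be{vec}
\Delta_i(v)\le\frac\pi2\cdot5\ve\le8\ve
\ee
for every function $v$ with values in the unit ball of $\ell^2$.

Define one such function by induction on the number of carets:
$$
v(t)=\sum_\omega q_\omega(t)\,f\bigl(P_\omega v(t)\bigr).
$$
This is legitimate because the words $\omega$ are nonempty, so all pieces are proper subtrees. We have $\|v(t)\|\le p(t)\le1$. For $z\in Z$, write $u=\av vN(z)$ and $s=\av pN(z)$. Then
$$
u-sf(u)=\frac1N\sum_{j=0}^{N-1}\sum_\omega q_\omega(\sigma^jz)\Bigl(f\bigl(P_\omega v(\sigma^jz)\bigr)-f(u)\Bigr).
$$
Take norms and integrate with respect to $\mu_i$. By~(\ref{disp}), the left side gives at least $\alpha/2-\alpha/4=\alpha/4$. The weights on the right have sum at most $1$. So the Cauchy--Schwarz inequality and~(\ref{vec}) bound the right side by
$$
\Lambda\sqrt{\Delta_i(v)}\le\Lambda\sqrt{8\ve}<\alpha/4.
$$

This contradiction shows that no $C<2$ bounds all the numbers $\ex(X_m)$. Together with~(\ref{cat}), it proves Theorem~\ref{main}.
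\eop

\section{Proof of Theorem 2}
\label{thm2}

For $d\ge1$, put $X_{d,m}=X_mX_{m+1}\cdots X_{m+d-1}$. These sets increase with $m$, and they exhaust the positive monomials of degree $d$.

\begin{thm}
\label{degd}
Let $d\ge1$. Then $\ex(X_{d,m})<2^d$ for all $m$, and
$$
\lim_{m\to\infty}\ex(X_{d,m})=2^d.
$$
Moreover, for positive integers $a$, $b$ the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $a<2^db$;
\item[{\rm(ii)}] there are a finite set $A$ of positive monomials of degree $d$ and an injection $F\times\{1,\ldots,a\}\to F\times\{1,\ldots,b\}$ that sends every pair $(g,i)$ to a pair $(sg,j)$ with $s\in A$.
\end{itemize}
\end{thm}

\prf By definition, $\ex(AB)\ge\ex(A)\ex(B)$. Also, (\ref{cat}) shows that $X_{d,m}{\cal S}_{m+d+1,n}\subseteq{\cal S}_{m+1,n}$. Therefore
$$
\ex(X_m)^d\le\ex(X_{d,m})\le2^d\,\frac{m+1}{m+d+1},
$$
and the first assertion follows from Theorem~\ref{main}.

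Fix $A$, and join $(g,i)$ to all the pairs $(sg,j)$ with $s\in A$. This gives a locally finite bipartite graph. Hall's condition for it says precisely that $a|Y|\le b|AY|$ for all finite $Y\subset F$. So an injection as in (ii) exists if and only if $\ex(A)\ge a/b$. Every $A$ under consideration lies in some $X_{d,m}$. By the first assertion, a suitable $A$ exists if and only if $a/b<2^d$.
\eop

In particular, $X_{2,m}$ is doubling for large $m$, whereas no finite set of positive monomials of degree one is doubling. This marks the limit of a method used for the Ore equation $au=bv$ in the group ring of $F$ over a field. If the supports of $a$ and $b$ lie in a set that is not doubling, then counting equations and unknowns gives a nonzero solution. Guba~\cite{GuO} applied this to all linear forms and to quadratic forms supported on $X_{2,1}$. Theorem~\ref{degd} shows that this count cannot handle all quadratic forms. It does not decide whether two quadratic forms always have a common right multiple.

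Our proof uses saturation and gives no explicit bound for $m$ in terms of $\ve$. It does not determine the density of the Cayley graph in generators $x_0$, $x_1$, and it leaves open the question at the end of~\cite{GuD} about the four generators $x_0,\ldots,x_3$. For the symmetric sets $X_m^{\pm1}$, Theorem~\ref{main} gives expansion at least $2-\ve$ when $m$ is large. Whether one of these sets is actually doubling remains open.

\end{document}
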